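# HYPERBOLIC COMPLEMENTS OF SMOOTH CURVES IN TAME ALMOST-COMPLEX SURFACES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We ask how large the set of almost-complex structures is for which the complement of a smooth curve is Kobayashi hyperbolic. All manifolds and structures below are $C^\infty$. An *entire curve* is a non-constant $J$-holomorphic map defined on $\mathbb C$, and a *Brody curve* is an entire curve with bounded derivative.

Let $\mathcal M_{\omega,d}$ consist of the pairs $(J,D)$, where $J$ is tamed by the Fubini–Study form $\omega$ of $\mathbb{CP}^2$ and $D$ is an irreducible $J$-complex curve of degree $d$. Debalme and Ivashkovich [D-I] showed that for $d\ge5$ the pairs with hyperbolically imbedded complement form a non-empty open set $\mathcal H_{\omega,d}$. Their examples are small perturbations of Zaidenberg's algebraic curves [Za]. None of our results requires closeness to an integrable structure.

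**Theorem 1.** *Let $J$ be any $\omega$-tame structure on $\mathbb{CP}^2$.*

*1) For every $d\ge5$ and $0\le\delta\le\frac{(d-1)(d-2)}2$ there is an irreducible $J$-complex curve of degree $d$, with $\delta$ nodes and no other singularities, whose complement is hyperbolically imbedded. For $d\le4$ the complement of every smooth $J$-complex curve of degree $d$ contains an entire curve.*

*2) Let $D$ be a smooth $J$-complex curve of degree $d\ge5$, isotopic through symplectic surfaces to an algebraic curve. For every $\varepsilon>0$ there is a tame $J'$, equal to $J$ outside a set of volume less than $\varepsilon$, such that $(J',D)\in\mathcal H_{\omega,d}$.*

Thus five is the exact threshold for every tame structure. The isotopy assumption holds automatically for $d\le17$, see [S-T].

The closest earlier result is Duval's theorem [Du] that five $J$-lines in general position have hyperbolic complement, and we use it. For the standard structure much more is known. The general curve of degree at least $11$ has hyperbolic complement (see [C-H-L-X]), and the same is announced in [G-H-X] for almost every curve of degree at least $5$.

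On many other manifolds it turns out that *all* tame structures give a hyperbolic complement. Say that a closed symplectic manifold $(X,\omega)$ *satisfies the quadratic inequality* if, for some Riemannian metric and every smooth map $f:\bar\Delta\to X$,

$$\Big|\int_\Delta f^*\omega\Big|\le C\cdot\mathrm{length}(f|_{\partial\Delta})^2.\tag{0.1}$$

This holds, for instance, if $X$ has a metric of non-positive curvature, or if $[\omega]$ is a sum of products of classes of degree one.

**Theorem 2.** *Let $(X,\omega)$, of any dimension, satisfy the quadratic inequality, and let $J$ be any $\omega$-tame structure. Let $D$ be a smooth closed $J$-complex hypersurface, Poincaré dual to a positive multiple of $[\omega]$ and containing no entire curve. Then $X\setminus D$ is hyperbolically imbedded.*

**Corollary 1.** *Let $\omega$ be a constant symplectic form on $T^4$ and $J$ any $\omega$-tame structure. Every smooth $J$-complex curve dual to a positive multiple of $[\omega]$ has a complete hyperbolic, hyperbolically imbedded complement.*

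For complex tori this is due to Green [Gre], who used the fact that their Brody curves are affine. Nothing like this is available for general $J$. The torus itself is never hyperbolic, by Bangert's theorem [Ba].

In a third situation we can describe all the Brody curves.

**Theorem 3.** *Let $(X,J)$ be a closed almost-complex $4$-manifold, $\pi:X\to E$ a holomorphic map onto an elliptic curve, and $D$ a nodal $J$-complex curve, possibly empty. Put $Y=X\setminus D$. Suppose that the class $PD[D]-c_1(X)$ contains a symplectic form $\kappa$ taming $J$, and that no fibre of $\pi|_Y$ contains an entire curve.*

*Then every Brody curve in $Y$ is doubly periodic, and these curves parametrize only finitely many tori. If $Y$ contains no $J$-holomorphic torus, it is hyperbolically imbedded.*

**Corollary 2.** *In the setting of Theorem 3, let $\mathcal J$ be the space of $\kappa$-tame structures which make $\pi$ holomorphic and agree with $J$ on $\ker d\pi$ and on the tangent planes of $D$. The structures for which $Y$ is hyperbolically imbedded form an open dense subset of $\mathcal J$ in the $C^\infty$ topology.*

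These are almost-complex versions of the conjectures of Lang and Kobayashi for such surfaces. For results in the opposite direction on bundles over tori, see [Ng].

We do not prove that $\mathcal H_{\omega,d}$ is dense in $\mathcal M_{\omega,d}$ for the $C^\infty$ topology, or even for the $C^0$ topology. Theorem 1 gives density only for convergence in measure, and only in the isotopy class of algebraic curves.

Several ideas come from earlier work. Deforming a union of lines is Zaidenberg's method. The rescaled potentials of §3 go back to Eremenko and Sodin [E-S]. They were applied to Brody curves in [dC-D] and, together with Duval's almost-complex Poincaré–Lelong formula, in [H-C]. The passage from half-planes to finiteness in §4 is a standard argument on expansive $\mathbb Z^2$-actions, see [B-L].

In §1 we prove a lemma on limits of discs. The next three paragraphs contain the proofs of the three theorems, and the last one is devoted to the corollaries.

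### Table of Contents

0. Introduction.
1. Limits of discs omitting a curve.
2. Plane curves.
3. Limit potentials.
4. Uniqueness on a half-plane.
5. Corollaries.

References.

## 1. Limits of discs omitting a curve

Let $X$ be closed and equipped with a Riemannian metric. We write $\Delta(a,r)$ for a disc in $\mathbb C$, and put $\Delta(r)=\Delta(0,r)$, $\Delta=\Delta(1)$. The letters $c,C$ denote positive constants.

We use the infinitesimal form of the definition: an open set $Y\subset X$ is *hyperbolically imbedded* if $\|df(0)\|$ is bounded over all $J$-holomorphic maps $f:\Delta\to Y$. Such a set contains no entire curve. If it is the complement of a nodal curve in a surface, or of a smooth hypersurface, it is also complete hyperbolic. This follows from local completeness, see [D-I] and [I-R].

We need two standard facts.

*Rescaling* (Brody [Br], in Zalcman's form). Let $J_n\to J$, and let $f_n:\Delta\to X$ be $J_n$-holomorphic with $\|df_n(0)\|\to\infty$. Then there are $z_n\in\Delta$ and $\rho_n\to0$ such that a subsequence of $f_n(z_n+\rho_nz)$ converges in $C^\infty_{loc}(\mathbb C)$ to a Brody curve.

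*Positivity of intersections* [M-W]. In dimension four, let a $J$-holomorphic map $f$ meet an embedded $J$-complex disc $M$ at $f(a)$. Then either $f$ maps a neighborhood of $a$ into $M$, or the intersection is isolated and has positive index.

For the rest of this paragraph $\dim X=4$. A *nodal curve* is the image of a closed, possibly disconnected, Riemann surface under a $J$-holomorphic immersion which is injective apart from finitely many transverse double points. For an irreducible component $D'$ of a nodal curve $D$, the adjunction formula gives

$$\chi(D'\setminus \mathrm{Sing}\,D)=c_1(X)\cdot D'-D\cdot D'.\tag{1.1}$$

**Lemma 1.1.** *Let $J_n\to J$, let $D$ be a nodal $J$-complex curve, and let $P$ be a set of its nodes. Let $D_n$ be compact $J_n$-complex curves. Suppose that:*

*(a) for every neighborhood $W$ of $D$ and all large $n$, the curve $D_n$ lies in $W$ and is homologous to $D$ in $W$;*

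*(b) near each node outside $P$, both branches of $D$ are $C^\infty$-limits of discs contained in $D_n$;*

*(c) after removal of the points over the nodes outside $P$, every component of the normalization of $D$ has negative Euler characteristic.*

*Then an entire curve which is a limit of $J_n$-holomorphic discs omitting $D_n$ omits $D$. If $X\setminus D$ contains no Brody curve, then $X\setminus D_n$ is hyperbolically imbedded for all large $n$.*

**Proof.** Let $u$ be such an entire curve. By positivity of intersections, the set of non-isolated points of $u^{-1}(D)$ is open. It is also closed. Hence either $u^{-1}(D)$ is discrete or $u(\mathbb C)\subset D$.

Suppose that $u^{-1}(D)$ is discrete and non-empty. On a small disc around one of its points, $u$ has boundary off $D$ and positive intersection number with $D$. By (a), the approximating discs have the same intersection number with $D_n$. This is impossible.

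Suppose that $u(\mathbb C)\subset D$. Locally $u$ lies in a single branch, so it lifts to the normalization. If it passed through a node outside $P$, it would meet the other branch with positive index. By (b), the approximating discs would then meet $D_n$. So the lift takes values in one of the hyperbolic Riemann surfaces of (c), and it is constant. This is again impossible.

The last assertion follows from the first one by rescaling. $\square$

The lemma applies in particular with $D_n=D$ and $P=\varnothing$.

## 2. Plane curves

A *$J$-line* is a $J$-holomorphic sphere of degree one. By [G], see also [Sk-1], $J$-lines are embedded, and two distinct ones meet once, transversally. There is a unique line through two given points. There is also a unique line with a given complex tangent, and it depends smoothly on that tangent.

We use the following two results for tame $J$ on $\mathbb{CP}^2$.

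*Duval's theorem* [Du]. The complement of five $J$-lines, no three of which are concurrent, contains no entire curve.

*Sikorav's gluing theorem* [Sk-2]. The nodes of a nodal $J$-complex curve $D$ can be smoothed independently. In particular, for each node $p$, the curve $D$ is a Gromov limit of nodal $J$-complex curves $D_n$ in which $p$ is smoothed and the other nodes persist.

Such a sequence satisfies (a) and (b) of Lemma 1.1 with $P=\{p\}$. The point of smoothing only one node at a time is that (c) then holds as well.

**Lemma 2.1.** *Let $D$ be a nodal $J$-complex curve of degree $d\ge5$ whose complement contains no entire curve. Let $(J_n,D_n)$ satisfy (a) and (b) with $P=\{p\}$. Then $\mathbb{CP}^2\setminus D_n$ is hyperbolically imbedded for large $n$.*

**Proof.** By (1.1), a component of degree $k$ with all nodes removed has Euler characteristic $k(3-d)\le-2k$. We put back the points over $p$. There is at most one of them if $k=1$, and at most two if $k\ge2$. The Euler characteristic stays negative, so Lemma 1.1 applies. $\square$

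**Proof of Theorem 1, part 1.** Choose $d\ge5$ lines with no three concurrent. This can be done inductively: among the lines through a point outside those already chosen, only finitely many pass through a node. By Duval's theorem the complement contains no entire curve.

Now apply the gluing theorem and Lemma 2.1 repeatedly. First smooth $d-1$ nodes, each joining two different components. This gives an irreducible curve with $(d-1)(d-2)/2$ nodes. Continue until $\delta$ nodes remain. The complement is hyperbolically imbedded after each step.

Let now $D$ be smooth of degree $d\le4$. It suffices to find a line meeting $D$ in at most two points. For $d=1$ any other line will do, and for $d=2,3$ any tangent line.

Let $d=4$, and denote by $L_x$ the tangent line at $x\in D$. Choose local coordinates in which $D=\{w=0\}$ and $J$ is standard along $D$. On $L_x$ we have $|\bar\partial w|\le C|w|$. So the leading term of $w$ is $a\zeta^k$, where $\zeta$ is a conformal parameter on $L_x$ and $k\ge2$ is the intersection index.

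The difference of the $2$-jets of $L_x$ and $D$ is therefore a continuous section of $\mathrm{Hom}_{\mathbb C}(TD^{\otimes2},N_D)$. This bundle has degree $8+16\ne0$, so the section vanishes somewhere. At that point $k\ge3$, and $L_x$ meets $D$ in at most one other point. $\square$

For the second part we recall a well-known fact.

**Lemma 2.2.** *Let $S_t$ be a smooth family of closed embedded symplectic surfaces, constant outside a compact subset of an open set $W$. Then there is a Hamiltonian isotopy supported in $W$ which carries $S_0$ to $S_t$.*

**Proof.** Take the velocity $v_t$ of $S_t$ to be $\omega$-orthogonal to $S_t$. Then $\iota_{v_t}\omega$ vanishes on $TS_t$. So there is a function $H_t$, supported in $W$ and vanishing on $S_t$, with $dH_t=\iota_{v_t}\omega$ along $S_t$. Its flow has the required property. $\square$

**Proof of Theorem 1, part 2.**

*Step 1. A model for $D$.* Let $F$ be a product of $d$ linear forms in general position, and let $p_1,\dots,p_N$ be the nodes of $\{F=0\}$. Let $G$ be a form of degree $d$ which vanishes at no node.

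Choose balls $B_j'\Subset B_j$ centered at $p_j$, with the $B_j$ disjoint and of total volume less than $\varepsilon$. Take them so small that $F/G$ is holomorphic on $B_j$ and has $p_j$ as its only critical point there. Let $\chi_j$ be a cut-off function supported in $B_j'$ and equal to $1$ near $p_j$. For $\tau\in[0,\tau_0]^N$ put

$$D_\tau=\Big\{F=\Big(\sum_j\tau_j\chi_j\Big)G\Big\}.$$

On $B_j\setminus\{p_j\}$ choose a complex-linear right inverse $R$ of $d(F/G)$, and set

$$g=\mathrm{Id}-\tau_jR\circ d\chi_j,\qquad I_\tau=g^{-1}J_{st}\,g.$$

Extend $I_\tau$ by $J_{st}$ to all of $\mathbb{CP}^2$. For small $\tau_0$ this is a tame structure. Since $d(F/G)\circ g=d(F/G-\tau_j\chi_j)$, the curve $D_\tau$ is $I_\tau$-complex. Its only singularities are nodes at those $p_j$ for which $\tau_j=0$.

Let $D^*=D_{(\tau_0,\dots,\tau_0)}$, and consider the surfaces

$$\Big\{F=\tau_0\Big(\lambda+(1-\lambda)\sum_j\chi_j\Big)G\Big\},\qquad0\le\lambda\le1.$$

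For small $\tau_0$ they are smooth and complex near the points $p_j$, and $C^1$-close to $\{F=0\}$ elsewhere. So they form a symplectic isotopy from $D^*$ to an algebraic curve.

Smooth algebraic curves of degree $d$ form a connected family. By Lemma 2.2, some symplectomorphism carries $D$ to $D^*$. It preserves volume and tameness, so we may assume that $D=D^*$.

*Step 2. Interpolation.* The transform

$$\Phi(J)=(J+J_{st})^{-1}(J-J_{st})$$

identifies tame structures with $J_{st}$-antilinear endomorphisms of norm less than $1$, see [A-L], Ch. II. A $J_{st}$-complex line is $J$-invariant exactly when it is $\Phi(J)$-invariant.

Let $0\le\eta\le1$ vanish near each $\bar B_j'$ and equal $1$ outside $\bigcup B_j$. Define

$$J_\tau=I_\tau\ \text{ on }\bigcup B_j',\qquad J_\tau=\Phi^{-1}(\eta\,\Phi(J))\ \text{ elsewhere}.$$

This structure is smooth, tame, and equal to $J$ outside $\bigcup B_j$. Outside $\bigcup B_j'$ the curve $D_\tau$ coincides with $D$ and is complex for both $J$ and $J_{st}$. Hence $D_\tau$ is $J_\tau$-complex everywhere.

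*Step 3. Smoothing.* For $\tau=0$ we have $d$ lines of the tame structure $J_0$, with no three concurrent. Their complement contains no entire curve, by Duval's theorem. Using Lemma 2.1, choose successively small positive numbers $\tau_1,\dots,\tau_N$ so that $(J_\tau,D_\tau)\in\mathcal H_{\omega,d}$.

The segment from $\tau$ to $(\tau_0,\dots,\tau_0)$ gives a symplectic isotopy from $D_\tau$ to $D$, constant outside $\bigcup B_j'$. Lemma 2.2 provides a symplectomorphism $\varphi$, supported in $\bigcup B_j$, with $\varphi(D_\tau)=D$. Take $J'=\varphi_*J_\tau$. $\square$

## 3. Limit potentials

In this paragraph $(X,\omega)$ is a closed symplectic manifold of any dimension and $J$ is tame. The smooth $J$-complex hypersurface $D$ is dual to $k[\omega]$, $k>0$, and contains no entire curve.

**Lemma 3.1.** *There are a smooth function $h\ge0$ on $X\setminus D$, tending to $+\infty$ at $D$, and a smooth bounded $1$-form $\beta$ on $X\setminus D$, such that*

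$$-d(dh\circ J)=2\pi k\,\omega+d\beta.\tag{3.1}$$

*Moreover, an entire curve which is a limit of $J$-holomorphic discs omitting $D$ omits $D$.*

**Proof.** On a tubular neighborhood of $D$ take the pull-back of the normal bundle, with its tautological section. Extend these to a Hermitian line bundle on $X$ with a section $\sigma$ vanishing exactly on $D$, and scale so that $|\sigma|\le1$. Choose a unitary connection with curvature $-2\pi ik\omega$.

Along $D$ the derivative $\nabla\sigma$ is the projection onto the normal bundle, which is complex-linear. Therefore

$$|\nabla^{0,1}\sigma|\le C|\sigma|.\tag{3.2}$$

Put $h=-\log|\sigma|$ and write $\theta=\nabla\sigma/\sigma=-dh+i\lambda$. Then $d\lambda=-2\pi k\omega$. By (3.2), the form $\theta\circ J-i\theta$ is bounded. Its real part is $\beta=-dh\circ J+\lambda$, which gives (3.1).

Let $u$ be an entire curve. It does not lie in $D$. By (3.2) and the similarity principle, the zeros of $\sigma\circ u$ are isolated and have positive index. They persist under approximation, which proves the last assertion. $\square$

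For an entire curve $u$ put $A(r)=\int_{\Delta(r)}|du|^2$. The next lemma says that the area of a curve omitting $D$ cannot be spread evenly over large discs.

**Lemma 3.2.** *Let $u$ be an entire curve omitting $D$. Let $R_n$ be radii with $A_n=A(R_n)\to\infty$, and put $u_n(z)=u(R_nz)$. Then for no $p>2$ can one have*

$$\|du_n\|_{L^p(\Delta(2))}\le CA_n^{1/2}\quad\text{for all }n.\tag{3.3}$$

**Proof.** Suppose that (3.3) holds. Write $2\pi k\,u_n^*\omega/A_n=m_n\,dx\wedge dy$. The functions $m_n\ge0$ are bounded in $L^q(\Delta(2))$, where $q=p/2>1$. By tameness $\int_\Delta m_n\ge c$. So a subsequence converges weakly to some $m\ne0$.

Put $h_n=h\circ u_n/A_n\ge0$. By (3.1) and (3.3),

$$\triangle h_n=m_n+\mathrm{div}\,b_n,\qquad\|b_n\|_{L^p(\Delta(2))}\le CA_n^{-1/2}\to0,$$

where $\triangle$ is the Laplacian. Extend $m_n$ and $b_n$ by zero outside $\Delta(2)$, and let $w_n$ be the logarithmic potential of $m_n+\mathrm{div}\,b_n$. Since $q>1$ and $p>2$, the functions $w_n$ converge uniformly on $\Delta(2)$ to the potential of $m$.

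The functions $h_n-w_n$ are harmonic on $\Delta(2)$ and uniformly bounded below. By Harnack's theorem, a subsequence of $h_n$ converges locally uniformly to a limit $H$. Either $H\equiv+\infty$, or $H$ is continuous, $H\ge0$, $H\in W^{2,q}_{loc}$ and $\triangle H=m$.

Some neighborhood of $D$ is hyperbolically imbedded, since otherwise rescaling would produce an entire curve in $D$. On compact subsets of the open set $\{H>0\}$ we have $h\circ u_n\to\infty$ uniformly, so $u_n$ eventually maps them into this neighborhood. Hence $du_n$ is locally bounded on $\{H>0\}$. As $A_n\to\infty$, we get $m=0$ there.

On the set $\{H=0\}$ the second derivatives of the $W^{2,q}_{loc}$ function $H$ vanish almost everywhere. So $m=0$ almost everywhere there too. This contradicts $m\ne0$. $\square$

**Proof of Theorem 2.** Suppose that $X\setminus D$ is not hyperbolically imbedded. Rescaling and Lemma 3.1 give a Brody curve $u$ omitting $D$. By tameness and (0.1), every disc $B\subset\mathbb C$ satisfies

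$$\int_B|du|^2\le C\Big(\int_{\partial B}|du|\Big)^2.\tag{3.4}$$

The Cauchy–Schwarz inequality gives $A(r)\le CrA'(r)$, so $A(r)\to\infty$. On the other hand $A(r)\le Cr^2$. Hence there are $R_n\to\infty$ with

$$A(4R_n)\le17A(R_n).\tag{3.5}$$

Denote by $\langle\cdot\rangle_B$ the mean over $B$, and by $2B$ the concentric disc of twice the radius. Take square roots in (3.4) and average over the circles between $\partial B$ and $\partial(2B)$. We obtain

$$\langle|du|^2\rangle_B^{1/2}\le C\langle|du|\rangle_{2B}\quad\text{for every disc }B.$$

Gehring's lemma ([Gi], Ch. V) states that such an inequality implies, for some $p>2$,

$$\langle|du|^p\rangle_B^{1/p}\le C\langle|du|^2\rangle_{2B}^{1/2}\quad\text{for every disc }B.$$

For $B=\Delta(2R_n)$, this and (3.5) give (3.3), contrary to Lemma 3.2. $\square$

## 4. Uniqueness on a half-plane

We work under the assumptions of Theorem 3. By (1.1), each irreducible component $D'$ of $D$ satisfies

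$$\chi(D'\setminus\mathrm{Sing}\,D)=-\int_{D'}\kappa<0.$$

So Lemma 1.1 applies with $D_n=D$ and $P=\varnothing$.

Write $E=\mathbb C/\Lambda$, with projection $q:\mathbb C\to E$. Let $S$ be the set of $J$-holomorphic maps $s:\mathbb C\to Y$ such that $\pi\circ s=q$. We call them *sections*. The lattice $\Lambda$ acts on $S$ by translations.

**Lemma 4.1.** *Every Brody curve in $Y$ is an affine reparametrization of a section. The derivatives of sections, of each order, are uniformly bounded, and $S$ is compact in $C^\infty_{loc}$.*

**Proof.** If $u$ is a Brody curve in $Y$, then $\pi\circ u$ lifts to an entire function with bounded derivative. This function is affine. It is non-constant because $u$ does not lie in a fibre.

Suppose that the first derivatives of sections are unbounded. Rescaling gives an entire curve, which lies in $Y$ by Lemma 1.1. The projections of the rescaled sections have derivatives $\rho_n\to0$, so this curve lies in a fibre, which is excluded.

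Higher derivatives are bounded by elliptic regularity. Limits of sections omit $D$ by Lemma 1.1, so $S$ is compact. $\square$

Let $Z$ be the union of the images of all sections. It is compact, because it is the image of $S$ times a closed fundamental domain of $\Lambda$. It lies in the open set $Y'\subset Y$ of regular points of $\pi$.

On $Y'$ the complex line bundle $V=\ker d\pi$ has real Chern class $c_1(X)|_{Y'}=-[\kappa]|_{Y'}$. Fix a unitary connection $\nabla$ on $V$ with Chern form $-\kappa$. Since $\kappa$ tames $J$ and $\pi\circ s=q$, every section satisfies

$$s^*\kappa\ge c\,dx\wedge dy.\tag{4.1}$$

**Lemma 4.2.** *There is $\delta>0$ with the following property. If two sections satisfy $\mathrm{dist}(s(z),s'(z))\le\delta$ on a half-plane $\Pi$, then they coincide on $\Pi$.*

**Proof.**

*Step 1. The equation for the difference.* Let $\exp$ be the exponential map of the fibres of $\pi$ near $Z$. For small $\delta$ we can write

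$$s'(z)=\exp_{s(z)}\xi(z),\qquad z\in\Pi,$$

where $\xi$ is a section of $s^*V$ with $|\xi|\le2\delta$ and $|\nabla\xi|\le C$.

Near its zero section, the total space of $s^*V$ carries two almost-complex structures. One is the pull-back of $J$ by $(z,v)\mapsto\exp_{s(z)}v$, and the other is defined by $\nabla$. Both make the zero section holomorphic, and they agree on the vertical spaces along it. So they coincide along the zero section. By Lemma 4.1 they differ by at most $C|v|$ at $(z,v)$.

The section $\xi$ is holomorphic for the first structure and has bounded derivative. Therefore $|\nabla^{0,1}\xi|\le C|\xi|$, that is,

$$\nabla_{\bar z}\,\xi=a\xi\quad\text{with }a\in L^\infty(\Pi).$$

*Step 2. Removing the coefficient.* Extend $a$ by zero to $\mathbb C$ and put

$$\psi(z)=\frac1\pi\int_{\mathbb C}a(\zeta)\Big[\frac1{z-\zeta}+\mathbf 1_{|\zeta|>1}\Big(\frac1\zeta+\frac z{\zeta^2}\Big)\Big]\,d\,\mathrm{area}(\zeta).$$

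For $|\zeta|>2|z|+1$ the bracket is $O(|z|^2|\zeta|^{-3})$. Hence $\partial\psi/\partial\bar z=a$ and

$$|\psi(z)|\le C(1+|z|)\log(2+|z|).$$

The section $e^{-\psi}\xi$ is holomorphic on $\Pi$. Suppose that it is not identically zero, and put $U=\log|e^{-\psi}\xi|$. The Poincaré–Lelong formula and (4.1) give

$$\triangle U\ge c,\qquad U(z)\le C(1+|z|^{3/2})\quad\text{on }\Pi.\tag{4.2}$$

*Step 3. No such function exists.* After a Euclidean motion we may assume that the interior of $\Pi$ contains $\{\mathrm{Im}\,z\ge0\}$ and that $U(i)>-\infty$. We apply the Poisson–Jensen formula at the point $i$ in the disc $\Delta(iR,R)$, with $R$ large.

The Poisson kernel at a boundary point $\zeta$ is

$$\frac{R^2-(R-1)^2}{2\pi R\,|\zeta-i|^2}\le\frac1{\pi|\zeta-i|^2}.$$

By the upper bound in (4.2), the boundary term is at most $C\sqrt R$.

The Green function with pole at $i$ is at least $c/R$ on $\Delta(iR,R/2)$. By the lower bound in (4.2), the Green potential of $\triangle U$ is at least $cR$. Thus

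$$U(i)\le C\sqrt R-cR$$

for all large $R$, a contradiction. Hence $\xi\equiv0$. $\square$

**Proof of Theorem 3.** We claim that $S$ is finite. Otherwise, by compactness, there are sections $s_n\ne s$ with $s_n\to s$.

Let $R_n$ be the radius of the largest disc centered at $0$ on which $\mathrm{dist}(s_n,s)\le\delta$. It is finite by Lemma 4.2, and $R_n\to\infty$. Choose $z_n$ with

$$|z_n|=R_n,\qquad\mathrm{dist}(s_n(z_n),s(z_n))=\delta.$$

Write $z_n=\lambda_n+a_n$, with $\lambda_n\in\Lambda$ and $a_n$ bounded. Pass to a subsequence so that $a_n\to a$ and the translates $s_n(\cdot+\lambda_n)$, $s(\cdot+\lambda_n)$ converge to sections $t,t'$. We may also assume that the discs $\Delta(-\lambda_n,R_n)$ converge to a half-plane $\Pi$ with $a\in\partial\Pi$.

Then $\mathrm{dist}(t,t')\le\delta$ on $\Pi$. By Lemma 4.2 and continuity, $t=t'$ on $\bar\Pi$. But $\mathrm{dist}(t(a),t'(a))=\delta$. This proves the claim.

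Since $S$ is finite, each section is fixed by a subgroup of finite index in $\Lambda$. So it is doubly periodic, and the assertion on Brody curves follows from Lemma 4.1. If $Y$ contains no torus, it contains no Brody curve, and it is hyperbolically imbedded by Lemma 1.1. $\square$

**Remark.** The map $\pi$ makes Brody curves uniformly immersed and gives them a common parameter. Brody curves in the complement of a smooth plane curve need have neither property. This is why the argument does not prove the density of $\mathcal H_{\omega,d}$.

## 5. Corollaries

We first justify the examples of the quadratic inequality given in the Introduction. Suppose that $\omega=\varphi^*\alpha+d\gamma$, where $\varphi$ maps $X$ to a closed manifold $M$ of non-positive curvature and $\alpha$ is a closed $2$-form. If $[\omega]$ is a sum of products of classes of degree one, we can take for $M$ the Albanese torus.

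A contractible loop of length $\ell$ in $M$ bounds a disc of area at most $\ell^2$, and $\pi_2(M)=0$. So the left side of (0.1) is at most $C(\ell^2+\ell)$, where $\ell$ is now the length of $f|_{\partial\Delta}$. This proves (0.1) for $\ell$ bounded below. Since $\omega$ vanishes on spheres, a disc with short boundary can be replaced by a small disc of area $O(\ell^2)$. This proves (0.1) in general.

**Proof of Corollary 1.** The torus satisfies the quadratic inequality, and $c_1=0$. By (1.1), each component $D'$ of the curve has $\chi(D')=-k\int_{D'}\omega<0$. So the curve contains no entire curve, and Theorem 2 applies. Completeness follows from [D-I], as recalled in §1. $\square$

**Proof of Corollary 2.** All structures in $\mathcal J$ have the same holomorphic maps into the fibres of $\pi$. So they all satisfy the assumptions of Theorem 3. Openness follows from Lemma 1.1.

To prove density, fix $J'\in\mathcal J$ and let $Z$ be the compact set swept out by its sections. If $Z$ is empty there is nothing to prove. Otherwise choose a compact neighborhood $Z'\subset Y'$ of $Z$. The proof of Lemma 4.1 also applies to sequences of structures converging to $J'$. Hence the sections of all structures in $\mathcal J$ close to $J'$ lie in the interior of $Z'$.

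Consider the structures

$$J_\nu=J'+\nu\circ d\pi,$$

where $\nu:\pi^*TE\to V$ is antilinear, small, and supported in $Z'$. They belong to $\mathcal J$.

By Theorem 3, the stabilizer $\Lambda'$ of a $J_\nu$-section $s$ has finite index in $\Lambda$. By unique continuation, each of the finitely many other translates of $s$ agrees with $s$ only on a discrete set. So the immersion $s:\mathbb C/\Lambda'\to X$ is somewhere injective.

The linearization of the equation for sections over $\mathbb C/\Lambda'$ is a real-linear Cauchy–Riemann operator on $s^*V$. Its index is

$$2\deg s^*V=-2\int_{\mathbb C/\Lambda'}s^*\kappa<0.$$

Varying $\nu$ near an injective point produces arbitrary $V$-valued $(0,1)$-forms supported near that point. An element of the cokernel orthogonal to all of them vanishes by unique continuation. So the universal linearized operator is onto.

The Sard–Smale theorem now applies as in [McD-S], §3.2, to each of the countably many $\Lambda'$. It gives arbitrarily $C^\infty$-small $\nu$ for which there is no section. For these $\nu$, Lemmas 4.1 and 1.1 show that $Y$ is hyperbolically imbedded. $\square$

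Lemma 3.2 does not use the quadratic inequality, so it also gives information in the plane. For unions of lines, estimates of this kind are obtained in [H-C].

**Corollary 5.1.** *Let $J$ be tame on $\mathbb{CP}^2$, and let $D$ be a smooth $J$-complex curve of degree at least $4$. Every Brody curve omitting $D$ satisfies $A(r)=o(r^2)$.*

**Proof.** The curve $D$ has genus at least $3$, so §3 applies. If $A(R_n)\ge cR_n^2$ for some $R_n\to\infty$, then $|du_n|\le CR_n\le CA_n^{1/2}$. This gives (3.3), contrary to Lemma 3.2. $\square$
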